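\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\diam}{diam}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title{The unwinding series converges faster than the Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Repeated Blaschke factorization expands a holomorphic function into its unwinding series
$$F=a_0B_0+a_1B_0B_1+a_2B_0B_1B_2+\dots$$
In experiments this series converges much faster than the Fourier series, yet the known general rates are those of the Fourier series. We prove that there is an acceleration and determine its exponent. If $F$ lies in the Sobolev space $H^s$, $s>0$, then for all $n$ in a set of density one the error after $n$ terms is at most $n^{-s-1/2+o(1)}$ outside a set of measure $o(1)$. The exponent $s+1/2$ is optimal, while the Fourier series only achieves $s$. For a polynomial of degree $N$ with comparable $L^4$ and $L^2$ norms, the first $\exp(C\sqrt{\log N\log\log N})$ terms capture $99\%$ of the energy. The proofs rest on a theorem of Schottky type for sequences of zero-free functions.
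\end{abstract}

\maketitle

\section{Introduction}

\subsection{The unwinding series.}
One can generate the power series of a function by subtracting its value at the origin, dividing by $z$, and repeating. Coifman and Nahon \cite{nahon} proposed dividing out \emph{all} zeros in the unit disk at each step. Write $F=B_0G_0$, where $B_0$ is a Blaschke product and $G_0$ does not vanish in the disk, and continue with
\begin{equation}\label{rec}
a_n=G_n(0),\qquad G_n=a_n+B_{n+1}G_{n+1}.
\end{equation}
The outcome is an orthogonal expansion, the \emph{unwinding series}. Its remainder after $n$ terms is
$$R_n=F-\sum_{k<n}a_kB_0\cdots B_k=B_0\cdots B_nG_n .$$

\subsection{The problem.}
Much of the interest in this series comes from its speed in numerical experiments. Coifman and Steinerberger \cite{cs} asked for the mechanism behind this speed and for a quantitative comparison with the Fourier series. Steinerberger and Wu \cite{sumry,sw} raised the same issue for polynomials: in degree $N$ the algorithm ends after about $N$ steps, but far fewer seem to be needed for a good approximation.

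We show that the unwinding series gains half a power of $n$ over the Fourier series on most of the circle, and that a polynomial whose energy is not concentrated on a small set is resolved in $N^{o(1)}$ steps. Neither result assumes anything about the roots, and neither involves randomness.

\subsection{Related work.}
Qian \cite{qian} proved convergence in $\mathcal H^2$. His argument, reproduced in \cite{cs}, bounds $\|R_n\|_{L^2}$ by the error of the Fourier series. Coifman and Steinerberger \cite{cs} proved convergence in a scale of weighted spaces. In the Dirichlet space their estimate reads
\begin{equation}\label{dir}
\sum_{n\ge1}\|R_n\|_{L^2}^2\le\sum_{j\ge1}j|\widehat F(j)|^2,
\end{equation}
which for the Fourier series is an identity. Convergence in $\mathcal H^p$ is due to Coifman and Peyri\`ere \cite{cp}, and further spaces are treated in \cite{farnham,mv}. Mnatsakanyan \cite{mn} studied pointwise convergence of the related Malmquist--Takenaka series.

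Coifman, Steinerberger and Wu \cite{csw} suggested that the speed comes from the removal of many roots per step. Steinerberger and Wu \cite{sw} then found natural random polynomials for which a step removes very few. Rates are available for other algorithms. Lukianchikov, Nazarchuk and Xue \cite{lnx} obtain exponential convergence for polynomials by factoring on larger disks, and the greedy adaptive Fourier decomposition has rate $n^{-1/2}$ for absolutely summable combinations of normalized Szeg\H{o} kernels (see \cite{afd}). For the unwinding series itself we know of no earlier rate that beats the Fourier series on a Sobolev class, and of no sublinear bound on the number of steps for bounded polynomials.

Our method borrows from Nevanlinna's second main theorem \cite{hayman} and from the potential-theoretic approach to value distribution of Eremenko and Sodin \cite{es} and Lewis \cite{lewis}.

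\subsection{Notation and Outline.}
The circle $\T=\partial\D$ carries Lebesgue measure $|\cdot|$ of total mass $1$. Hardy spaces are written $\mathcal H^p$, and $H^s$ consists of the $F\in\mathcal H^2$ with $\|F\|_{H^s}^2=\sum(1+j)^{2s}|\widehat F(j)|^2<\infty$. For $N\ge3$ we put
$$\Lambda(N)=\exp\sqrt{\log N\log\log N}.$$
Every fixed power of $\Lambda(N)$ is $N^{o(1)}$. The results are in \S2. Examples, including those that show optimality, are in \S3, and \S4 contains the proofs.

\section{Statement of results}

\subsection{Setup.}
By the factorization theorem of F.~Riesz, \eqref{rec} makes sense for every nonzero $F\in\mathcal H^2$. Singular inner factors may be left in $G_n$ or moved into $B_n$; the proofs cover both conventions. If some $G_n$ is constant, we set $G_k=0$ and $B_k=z$ for $k>n$. Thus $B_k(0)=0$ for all $k\ge1$.

We measure the error after discarding a small part of the circle. For $0<\delta<1$ let
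$$[f]_\delta=\min\big\{t\ge0:\ |\{|f|>t\}|\le\delta\big\}.$$
For instance, $[R_n]_{0.01}$ is the uniform error on the best $99\%$ of $\T$.

\subsection{A gain of half a derivative.}

\begin{theorem}[Main result]\label{main}
Let $s>0$ and $0<\delta<1$. There is $C=C(s,\delta)$ such that for all $F\in H^s$ and all integers $N\ge3$,
$$\Big(\frac1N\sum_{N\le n<2N}[R_n]_\delta^2\Big)^{1/2}\le\frac{\Lambda(N)^C}{N^{s+1/2}}\,\|F\|_{H^s}.$$
Moreover, for every $F\in H^s$ there is a set of integers of density one along which
$$n^{s+1/2-\varepsilon}R_n\to0\quad\text{in measure, for every }\varepsilon>0.$$
\end{theorem}

We show in \S3 that $s+1/2$ cannot be increased, and that for the Fourier series the statement fails with any exponent larger than $s$. We also show that no power of $n$ can be gained if $[R_n]_\delta$ is replaced by $\|R_n\|_{L^2}$.

\subsection{Polynomials.}
For a polynomial of degree $N$, the right-hand side of \eqref{dir} may be as large as $N\|F\|^2_{L^2}$. Discarding a small set reduces the factor $N$ to $N^{o(1)}$.

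\begin{theorem}\label{poly}
Let $0<\delta<1$. There is $C=C(\delta)$ such that every polynomial $F$ of degree at most $N$, $N\ge3$, satisfies
$$\sum_{n\ge0}[R_n]_\delta^2\le\Lambda(N)^C\,\|F\|_{L^2}^2 .$$
\end{theorem}

\subsection{Convergence in norm.}
Under a mild non-concentration assumption, there are no exceptional sets and no exceptional indices.

\begin{corollary}\label{energy}
Let $\varepsilon>0$ and $\Gamma\ge1$. There is $C=C(\varepsilon,\Gamma)$ such that every polynomial $F$ of degree at most $N$, $N\geq 3$, with $\|F\|_{L^4}\le\Gamma\|F\|_{L^2}$ satisfies
$$\|R_n\|_{L^2}\le\varepsilon\|F\|_{L^2}\qquad\text{for all }n\ge\Lambda(N)^C.$$
\end{corollary}

Since $G_n$ is again a polynomial of degree at most $N$, the corollary can be iterated. As long as $\|R_n\|_{L^4}\le\Gamma\|R_n\|_{L^2}$, the error is halved every $N^{o(1)}$ steps. Concentration of the remainder is therefore the only obstruction to exponential convergence on that time scale.

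\begin{corollary}\label{holder}
Let $0<s<1$. Then $\|R_n\|_{L^2}=o(n^{-s})$, uniformly over all $F\in\mathcal H^2$ in the unit ball of the H\"older space $C^s(\T)$.
\end{corollary}

The function $\sum_j2^{-js}z^{2^j}$ shows that the Fourier series does not have this property.

\subsection{The series cannot stall.}
A general orthogonal series may have a long stretch of tiny coefficients while its remainder is large everywhere. The results above follow from the fact that an unwinding series cannot behave in this way.

\begin{theorem}\label{stall}
Let $0<\delta<1$. There is $C=C(\delta)$ such that for all $F\in\mathcal H^2$, $n\ge0$ and $N\ge3$, with $K=\Lambda(N)^C$,
$$[R_n]_\delta\le K\max_{n\le k\le n+K}|a_k|+\frac CN\|F\|_{L^2}+C\Big(\sum_{j>N}|\widehat F(j)|^2\Big)^{1/2}.$$
\end{theorem}

\subsection{A theorem of Schottky type.}
Here is the heuristic reason. Since $G_n$ has no zeros, $\log|G_n|$ is harmonic and has mean $\log|a_n|$. If $a_n$ is tiny and $R_n$ is large on a substantial set, then $|R_n|$ must lie far below $|a_n|$ somewhere else. The $n$-th partial sum then behaves like a deficient value of $F$, and a function cannot have many deficient values. The difficulty is that these `values' are themselves functions, which may oscillate as fast as $F$ and may nearly coincide with one another. The precise statement is as follows.

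\begin{theorem}\label{chain}
For every $0<\delta<1$ there are $A$ and $T_0$ with the following property. Let $T\ge T_0$ be an integer and put
$$\lambda=\sqrt{T\log T},\qquad m=\lceil e^\lambda\rceil,\qquad\rho=1+e^{-T}.$$
Let $G_0,\dots,G_m$ and $B_1,\dots,B_m$ be holomorphic in $D=\{|z|<\rho\}$, with $0<|G_k|\le e^T$, $|B_k|\le1$ and $B_k(0)=0$. Suppose that
$$G_k=a_k+B_{k+1}G_{k+1}\quad\text{with constants}\quad|a_k|\le e^{-A\lambda}\qquad(0\le k<m).$$
Then $E=\{\zeta\in\T:|G_0(\zeta)|\ge4\}$ has measure less than $\delta$.
\end{theorem}

\section{Examples and limitations}

\subsection{Flat and random polynomials.}
Let $F=\sum_{j=0}^N\pm z^j$. Any $n$ terms of its Fourier series carry the fraction $n/(N+1)$ of the energy. For the Rudin--Shapiro polynomials, Corollary \ref{energy} applies with $\Gamma=\sqrt2$, so $N^{o(1)}$ terms of the unwinding series carry $99\%$. For independent random signs one has $\mathbb E\|F\|_{L^4}^4\le2\|F\|_{L^2}^4$, and the corollary applies with probability at least $1-2\Gamma^{-4}$.

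\subsection{Optimality.}
We claim no novelty for the following examples. The first is the Enestr\"om--Kakeya argument (compare \cite[Proposition 3.2]{csw}). To our knowledge, slowly converging examples have also been found by F.~Nazarov (unpublished).

\begin{proposition}
\begin{enumerate}
\item Let $c_0\ge c_1\ge\dots\ge0$ be square summable, with $c_0>0$. Then the unwinding series of $\sum c_kz^k$ is its Fourier series, and $[R_n]_{1/4}\ge c_n/4$.
\item The Fourier remainders $t_n$ of $\sum_{j\ge1}j^{-1}2^{-js}z^{2^j}\in H^s$ satisfy $[t_n]_{1/4}\gtrsim n^{-s}/\log n$.
\item For each $N$ there is a polynomial of degree at most $2N$, bounded by $1$ on $\T$, such that $[R_n]_{1/4}\ge1/2$ whenever $3^n\le N/20$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose $c_n>0$. Put $g_n=\sum_{j\ge0}c_{n+j}z^j$ and $d_j=c_{n+j-1}-c_{n+j}\geq 0$. Then $(1-z)g_n=\sum_{j\ge1}d_j(1-z^j)$ has positive real part in $\D$, so $G_n=g_n$ by induction. On $\T$ this real part lies in $[0,2c_n]$ and has mean $c_n$. It is therefore at least $c_n/2$ on a set of measure at least $1/3$.

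(2) We have $\|t_n\|_{L^4}^4\le2\|t_n\|_{L^2}^4$. By the Paley--Zygmund inequality, $|t_n|\ge\|t_n\|_{L^2}/2$ on a set of measure at least $9/32$.

(3) With $x=(1+\cos\theta)/2$, let
$$F(e^{i\theta})=e^{iN\theta}\sum_{j\ge N/2}\binom Njx^j(1-x)^{N-j},\qquad\varepsilon_n=e^{-N/8}+\sum_{k<n}|a_k|.$$
By Hoeffding's inequality, $|R_n|\le\varepsilon_n$ where $x\le1/4$, and $|R_n|\ge1-\varepsilon_n$ where $x\ge3/4$. Both sets have measure $1/3$. While $\varepsilon_n\le1$, we have $|a_n|\le\exp\int_\T\log|R_n|\le2\varepsilon_n^{1/3}$ and hence $\varepsilon_{n+1}\le3\varepsilon_n^{1/3}$. By induction, $\varepsilon_n\le6\exp(-3^{-n}N/8)\le1/2$ in the stated range.
\end{proof}

Take $c_k=(k+2)^{-s-1/2}/\log(k+2)$ in (1). Then $F\in H^s$, while
$$[R_n]_{1/4}\gtrsim n^{-s-1/2}/\log n\qquad\text{and}\qquad\|R_n\|_{L^2}\gtrsim n^{-s}/\log n.$$
Together with (2), this proves the claims made after Theorem \ref{main}. The polynomial $1+z+\dots+z^N$ shows that Corollary \ref{energy} needs a hypothesis excluding concentration.

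\subsection{What remains open.}
By (3), the factor $\Lambda(N)^C$ in Theorem \ref{poly} and Corollary \ref{energy} cannot be replaced by $o(\log N)$. We do not know its true order. We also do not know whether the exceptional indices in Theorem \ref{main} can occur, or whether a power of $n$ is gained in $L^p$ for $p<2$. Our bounds are asymptotic worst-case bounds with large constants, and they do not decide whether random signals do better still.

\section{Proofs}

\subsection{Orthogonality.}
We first record some known facts (see \cite{cs,qian}).

\begin{lemma}\label{orth}
The norms $\|R_n\|_{L^2}=\|G_n\|_{L^2}$ are non-increasing, $R_n$ is orthogonal to all polynomials of degree less than $n$, and
$$\sum_{k\ge n}|a_k|^2\le\|R_n\|_{L^2}^2=\langle F,R_n\rangle\le\sum_{j\ge n}|\widehat F(j)|^2,\qquad\sum_{j>N}|\widehat{G_n}(j)|^2\le\sum_{j>N}|\widehat F(j)|^2.$$
\end{lemma}

\begin{proof}
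By \eqref{rec}, $\|G_{n+1}\|_{L^2}^2=\|G_n\|_{L^2}^2-|a_n|^2$. On $\T$, the function
$$\overline{B_0\cdots B_n}\,F-G_n=\sum_{k<n}a_k\overline{B_{k+1}\cdots B_n}$$
has only negative frequencies. Pairing it with $G_n$ gives $\langle F,R_n\rangle=\|R_n\|^2_{L^2}$. Since $z^n$ divides $R_n$, the upper bound for this quantity follows from Cauchy--Schwarz. Finally, multiplication by $\overline{B_0\cdots B_n}$ does not raise frequencies. The coefficients of $G_n$ beyond $N$ are thus those of $\overline{B_0\cdots B_n}\sum_{j>N}\widehat F(j)z^j$.
\end{proof}

\subsection{Proof of Theorem \ref{chain}.}
We use three classical results.
\begin{itemize}
\item \emph{Schottky's theorem} \cite{hayman}. If a holomorphic function on a disk omits $0$ and $1$ and has modulus at most $1$ at the center, then it is bounded by an absolute constant on the concentric disk of half the radius.
\item If $f$ is holomorphic in $\D$, $\operatorname{Re}f>0$ and $f(0)=1$, then $\int_\T\sup_{0\le x<1}|f(x\zeta)|^{1/2}$ is bounded by an absolute constant. This combines the theorems of Smirnov and Hardy--Littlewood \cite{duren}.
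\item An integer $n$ has at most $\exp(\pi\sqrt{2n/3})$ partitions \cite{apostol}.
\end{itemize}
Assume for contradiction that $|E|\ge\delta$. Throughout the proof, constants $C$ depend only on $\delta$. We take $A\geq 2$ large in terms of $\delta$, and then $T_0$ large in terms of $\delta$ and $A$.

\subsubsection{Preliminaries.}
After multiplying the $G_k$ and $B_k$ by unimodular constants, we may assume that $a_k=G_k(0)>0$. Write $a_k=e^{-L_k}$. For $k\le l$ put
$$\Theta_{k,l}=B_{k+1}\cdots B_l,\qquad Q_{k,l}=\sum_{k\le i<l}a_i\Theta_{k,i}.$$
Then
\begin{equation}\label{iter}
G_k=Q_{k,l}+\Theta_{k,l}G_l,\qquad|G_{k+1}|\ge|G_k-a_k|.
\end{equation}
For $\zeta\in\T$ we parametrize the radius by $\gamma(t)=(1-e^{-t})\zeta$, $t\ge0$. We have $\sum a_k\le1$, and Cauchy's estimate gives $|G_k'|\le e^{2T}$ on $\overline\D$. Hence, for all $k$,
\begin{equation}\label{large}
|G_k(\zeta)|\ge3\quad\text{and}\quad|G_k(\gamma(3T))|\ge2\qquad(\zeta\in E).
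\end{equation}
The function $T-\log|G_k|$ is nonnegative and harmonic in $D$, and it is at most $T$ on $E$. By Harnack's inequality it is at most $3Te^T$ at the origin and at most $27Te^{2T}$ for $|w|\le1+e^{-4T}$. The gradient estimate for positive harmonic functions now gives
\begin{equation}\label{logder}
L_k\le e^{2T},\qquad|G_k'(w)/G_k(w)|\le e^{4T}\quad\text{for }|w|\le1+e^{-4T}.
\end{equation}

Let $\omega_z$ be harmonic measure for $\D$ at $z$. The hyperbolic distance (in curvature $-1$) between $\gamma(t)$ and $\gamma(t')$ is at most $|t-t'|+\log2$, so
\begin{equation}\label{harnack}
\omega_{\gamma(t')}\ge\tfrac12e^{-|t-t'|}\,\omega_{\gamma(t)}.
\end{equation}

\begin{lemma}\label{radius}
Let $p=\delta/(16\pi)$. There is $E'\subset E$ with $|E'|\ge\delta/2$ such that $\omega_{\gamma(t)}(E)\ge p$ for all $\zeta\in E'$ and $t\ge0$.
\end{lemma}

\begin{proof}
Remove from $E$ all open arcs $I$ with $|E\cap I|\le\delta|I|/4$, and call the rest $E'$. Any compact subset of $E\setminus E'$ is covered by finitely many such arcs with overlap at most two, so $|E\setminus E'|\le\delta/2$. Let $\zeta\in E'$ and $0\le x<1$. The arc $\{\zeta e^{i\theta}:|\theta|<1-x\}$ meets $E$ in measure at least $\delta(1-x)/(4\pi)$. On this arc the Poisson kernel at $x\zeta$ is at least $1/(4(1-x))$.
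\end{proof}

We sort the indices by the size of their coefficients. Put
$$c=p/10,\qquad y_j=(1+c)^jA\lambda\quad(j\ge0),$$
and say that $k<m$ has \emph{level} $j$ if $y_j\le L_k<y_{j+1}$. A higher level means a smaller coefficient. Let $J$ be the least $j$ with $y_j\ge T^3$, so that $1\le J\le C\log T$. Let $N_j$ be the largest number of consecutive indices that all have level at least $j$. Then $N_0=m$. We first bound $N_J$, and then compare $N_j$ with $N_{j+1}$ for $j<J$.

\subsubsection{Very small coefficients.}
The next lemma is a local form of Nevanlinna's argument with the logarithmic derivative. It says that if $G_{k+1}$ is still small at a point of the radius, then $G_k$ is almost constant far beyond that point.

\begin{lemma}\label{flat}
Let $\zeta\in E'$, $k<m$ and $L=L_k\ge T^3$. If $|G_{k+1}(\gamma(t))|\le e^{-(1-p/2)L}$, then
$$|G_k(\gamma(t))|\ge(1-e^{-T})|G_k(\gamma(t'))|\qquad\text{for }t\le t'\le t+\tfrac12\log L.$$
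\end{lemma}

\begin{proof}
Let $z=\gamma(t)$. The harmonic function $u=\log(a_k/|G_{k+1}|)$ satisfies $u(z)\ge-pL/2$, and $u\le-L$ on $E$. By Lemma \ref{radius},
$$\int u^+\,d\omega_z=u(z)+\int u^-\,d\omega_z\ge pL/2.$$

We claim that $\log|G_k'/G_k|\le5T-u^+$ on $\T$. Where $u\le1$, this follows from \eqref{logder}. Let $w\in\T$ with $u(w)>1$. By \eqref{iter} and \eqref{logder}, on the disk of radius $e^{-4T}$ around $w$ we have
$$|G_k-a_k|\le|G_{k+1}|\le a_ke^{1-u(w)}.$$
Thus $|G_k'(w)|\le a_ke^{4T+1-u(w)}$. Also $|G_k(w)|\ge a_k-|G_{k+1}(w)|\ge a_k/2$, and the claim follows.

Since $\log|G_k'/G_k|$ is subharmonic, \eqref{harnack} gives
$$\log|G_k'/G_k|(\gamma(t'))\le5T-\tfrac14p\sqrt L\le-T$$
throughout the stated range of $t'$. Hence $\log|G_k|$ varies by at most $e^{-T}$ on this part of the radius.
\end{proof}

\begin{lemma}\label{high}
We have $N_J+1\le e^{C\sqrt T}$.
\end{lemma}

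\begin{proof}
Fix $\zeta\in E'$. For $j\ge J$ and $0\le k\le m$, put $\mu_k=2(m+1-k)$, $d_j=\frac12\log y_j$ and
$$\tau_k(j)=\min\{t\ge0:|G_k(\gamma(t))|\ge\mu_ke^{-y_j}\}.$$
By \eqref{large} we have $\tau_k(j)\le3T$, and $\tau_k(j)$ is non-increasing in $j$. We need two further properties.
\begin{enumerate}
\item[(a)] If $k$ has level at least $j$, then $\tau_k(j)>0$ and $\tau_{k+1}(j)\le\tau_k(j)$.
\item[(b)] If $k$ has level $j$, then $\tau_{k+1}(j)\le\max(\tau_k(j)-d_j,0)$.
\end{enumerate}
Property (a) follows from $a_k\le e^{-y_j}$ and \eqref{iter}. For (b), denote the right-hand side by $t$ and suppose that $\tau_{k+1}(j)>t$. Then
$$|G_{k+1}(\gamma(t))|<\mu_{k+1}e^{-y_j}\le e^{-(1-p/2)L_k},$$
because $L_k<(1+c)y_j$, $\log\mu_0\le T$ and $y_j\ge T^3$. Lemma \ref{flat} with $t'=\tau_k(j)$ gives $|G_k(\gamma(t))|\ge(\mu_k-1)e^{-y_j}$. By \eqref{iter}, $|G_{k+1}(\gamma(t))|\ge\mu_{k+1}e^{-y_j}$, which is a contradiction.

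Now let all indices in $[k_0,k_1)$ have level at least $J$. For $k_0\le k\le k_1$, call $i\in[k_0,k)$ \emph{visible from $k$} if no index strictly between $i$ and $k$ has a lower level than $i$. Let $\nu_j(k)$ count the visible indices of level $j$. If $k$ has level $j$, then passing from $k$ to $k+1$ increases $\nu_j$ by one and leaves $\nu_{j'}$ unchanged for $j'<j$. The sequences $(\nu_j(k))_{j\ge J}$ therefore increase lexicographically with $k$. In particular, they are distinct.

Let $i_1<\dots<i_b$ be the indices visible from $k$. Their levels satisfy $j_1\le\dots\le j_b$, and all indices between $i_l$ and $i_{l+1}$ have level at least $j_l$. By (a) and (b),
$$0<\tau_{i_{l+1}}(j_{l+1})\le\tau_{i_{l+1}}(j_l)\le\tau_{i_l+1}(j_l)\le\max(\tau_{i_l}(j_l)-d_{j_l},0).$$
Hence $\sum_{l<b}d_{j_l}\le3T$, and $d_{j_b}\le T$ by \eqref{logder}. Since $d_j\ge cj/4$, we obtain $\sum_jj\,\nu_j(k)\le16T/c$. Different values of $k$ thus give different partitions of integers not exceeding $16T/c$. There are at most $e^{C\sqrt T}$ of these.
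\end{proof}

\subsubsection{A lemma on polygons.}
For the remaining levels we need many partial sums that are well separated from each other. They will come from the following elementary fact. The direction of an edge $x\in\mathbb C\setminus\{0\}$ is $x/|x|$.

\begin{lemma}\label{polygon}
Let $v\ge2$ be an integer, $0<\kappa\le1$, $\ell>0$ and $\sigma=\kappa/(100v)$. Consider a polygonal path with vertices $P_k\in\mathbb C$, in which at least $(2v^2)^v$ of the edges $P_{k+1}-P_k$ are marked. Assume that the marked edges have length at least $\ell$, that their directions have mutual distances at least $\kappa$, and that all other edges have length at most $2\ell$. Then there are $v$ indices such that any two of them, $k<l$, satisfy
$$|P_k-P_l|\ge\sigma\max\big(\ell,\ \diam\{P_k,\dots,P_l\}\big).$$
\end{lemma}

\begin{proof}
We show by induction on $b\le v$ that a subpath with at least $(2v^2)^b$ marked edges contains $b$ such indices. This is trivial for $b=1$. Let $b\ge2$ and let $d\ge\ell$ be the diameter of the subpath. Choose a maximal set of its vertices with mutual distances at least $\sigma d$, and call them centers. If there are at least $v$ centers, we are done.

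Otherwise, assign to each vertex a center at distance less than $\sigma d$. Two edges $x,x'$ with the same ordered pair of centers satisfy $|x-x'|<4\sigma d$. If $|x|>8\sigma d/\kappa$, their directions differ by at most $2|x-x'|/|x|<\kappa$. So at most $(v-1)^2$ marked edges are longer than $8\sigma d/\kappa$. Deleting them leaves at most $v^2$ pieces, and one piece $\Pi$ has at least $2(2v^2)^{b-1}-1\ge(2v^2)^{b-1}$ marked edges.

In particular $\ell\le8\sigma d/\kappa$, so every edge of $\Pi$ has length at most $16\sigma d/\kappa$. The connected set $\Pi$ is then covered by fewer than $v$ disks of radius $9\sigma d/\kappa$, and
$$\diam\Pi\le18v\sigma d/\kappa<d/4.$$
Choose $b-1$ indices in $\Pi$ by induction. Some vertex of the subpath is at distance at least $d/2$ from a given vertex of $\Pi$, and hence at distance at least $d/4$ from all of $\Pi$. Its index completes the selection.
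\end{proof}

\subsubsection{Moderately small coefficients.}

\begin{lemma}\label{moderate}
For $j<J$ we have $\log(N_j+1)\le\log(N_{j+1}+1)+C(1+T/y_j)\log T$.
\end{lemma}

\begin{proof}
Write $y=y_j$, so that $A\lambda\le y<T^3$. With the absolute constant $C_0$ from Step 4 below, put
$$v=2+\Big\lfloor\frac{10C_0T}{py}\Big\rfloor,\quad q=(2v^2)^v,\quad W=Tq,\quad\kappa=W^{-4},\quad\eta=W^{-9},\quad M=W^{14},$$
and $\sigma=\kappa/(100v)$. Then $\log W\le C(1+T/y)\log T\le C\lambda$. For large $A$ it follows that
\begin{equation}\label{room}
\log(100m/\sigma)\le cy.
\end{equation}
Call the indices of level $j$ \emph{marked}. We will show that an interval of indices of level at least $j$ contains fewer than $Mq$ marked indices. This gives $N_j+1\le W^{15}(N_{j+1}+1)$ and proves the lemma.

Suppose not. Then there are $k_0<\dots<k_M$ such that all indices in $[k_0,k_M)$ have level at least $j$ and each \emph{block} $[k_{i-1},k_i)$ contains exactly $q$ marked indices. Put $\Phi_i=\Theta_{k_{i-1},k_i}$. Note that
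\begin{equation}\label{Qsmall}
|Q_{k,l}|\le me^{-y}\le1\qquad(k_0\le k\le l\le k_M).
\end{equation}

\emph{Step 1: choice of a radius.}
Call a block \emph{good} for $\zeta$ if
$$|1-\Theta_{k,l}(\gamma(t))|\ge2\kappa\qquad\text{for all }t\ge0\text{ and all marked }k<l\text{ in the block.}$$
For $k<l$, the function $1/(1-\Theta_{k,l})$ has positive real part and equals $1$ at the origin. By the maximal inequality quoted above, a given block fails to be good on a set of measure at most $Cq^2\sqrt\kappa=CT^{-2}$. By Markov's inequality there is $\zeta\in E'$ for which at least $3M/4$ blocks are good. We fix this $\zeta$.

\emph{Step 2: choice of a block and a point.}
By \eqref{iter}, \eqref{large} and \eqref{Qsmall}, we have $\prod_i|\Phi_i(\gamma(3T))|\ge e^{-T}$. So at most $T/\eta\le M/4$ of these factors are smaller than $1-\eta$. Since $\Phi_i(0)=0$, at least $M/2$ good blocks admit a time $t_i\in[0,3T]$ with $|\Phi_i(\gamma(t_i))|=1-\eta$. For at least $M/(6T)$ of them, the times $t_i$ lie in a common interval of length $1$.

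Among these blocks take the one with the smallest $i$. Denote it by $[\alpha,\beta)$, and put $\Phi=\Phi_i$ and $z=\gamma(t_i)$. For each of the others, $\gamma(t_{i'})$ is within hyperbolic distance $2$ of $z$, so the Schwarz--Pick lemma gives $|\Phi_{i'}(z)|\le1-\eta/15$. Since $M\eta/T\ge T^4$, we get $|\Theta_{\beta,k_M}(z)|\le\exp(-T^4/100)$. Now \eqref{iter} with $l=k_M$, together with $y<T^3$, gives
\begin{equation}\label{Gsmall}
|G_k(z)|\le2me^{-y}\qquad(\alpha\le k\le\beta).
\end{equation}

\emph{Step 3: partial sums that stay apart.}
Consider the path $P_k=Q_{\alpha,k}(z)$, $\alpha\le k\le\beta$. For $\alpha\le k\le l\le\beta$,
$$P_l-P_k=\Theta_{\alpha,k}(z)Q_{k,l}(z),\qquad1-\eta\le|\Theta_{k,l}(z)|\le1.$$
The edges are $a_k\Theta_{\alpha,k}(z)$. Since the block is good, the directions of the marked edges differ by at least $2\kappa-\eta\ge\kappa$. So Lemma \ref{polygon} applies with $\ell=\frac12e^{-(1+c)y}$ and yields a set $S$ of $v$ indices. For $k<l$ in $S$ put $d_{kl}=d_{lk}=|Q_{k,l}(z)|$. Then
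\begin{equation}\label{sep}
\sigma\ell\le d_{kl}\le me^{-y},\qquad|Q_{i,l}(z)|\le2d_{kl}/\sigma\quad(k\le i\le l).
\end{equation}

We show that this separation persists on a large region. Let $\widetilde\omega$ be harmonic measure for $D$ at $z$. For $f$ bounded and holomorphic in $D$, let
$$V(f)=\int|f-f(z)|^2\,d\widetilde\omega=\int|f|^2\,d\widetilde\omega-|f(z)|^2.$$
From $Q_{i-1,l}=a_{i-1}+B_iQ_{i,l}$ and $|B_i|\le1$ we obtain
$$V(Q_{i-1,l})\le V(Q_{i,l})+(1-|B_i(z)|^2)\,|Q_{i,l}(z)|^2.$$
Moreover, $\sum_{\alpha<i\le\beta}(1-|B_i(z)|^2)\le-2\log|\Phi(z)|\le4\eta$. By \eqref{sep}, it follows that $V(Q_{k,l})\le16\eta\sigma^{-2}d_{kl}^2$ for $k<l$ in $S$. Also $V(\Phi)\le2\eta$.

Let $h$ be the Poisson integral in $D$ of the boundary values of
$$|\Phi-\Phi(z)|^2+\sum_{k<l\text{ in }S}\Big|\frac{Q_{k,l}}{Q_{k,l}(z)}-1\Big|^2.$$
Then $h$ majorizes this subharmonic function in $D$. Since $v^4\le q$,
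\begin{equation}\label{hsmall}
h(z)\le Cv^4\eta\kappa^{-2}\le C/T.
\end{equation}
Define
$$\Omega^*=\{w\in D:h(w)<1/16\},\qquad\Omega=\{w\in\D:h(w)<1/48\}.$$
We have $z\in\Omega$ and $\overline\Omega\subset\Omega^*$. By Harnack's inequality, $\Omega^*$ contains the disk of radius $(\rho-|w|)/2$ around each $w\in\Omega$.

For $k\in S$ put $f_k=\Theta_{\alpha,k}G_k$. In $\Omega^*$ we have $|\Theta_{\alpha,k}|\ge|\Phi|\ge1/2$, so $f_k$ has no zeros there. Since $f_k-f_l=\Theta_{\alpha,k}Q_{k,l}$ for $k<l$,
\begin{equation}\label{apart}
\tfrac38d_{kl}\le|f_k-f_l|\le\tfrac54d_{kl}\qquad\text{in }\Omega^*.
\end{equation}

\emph{Step 4: a defect relation.}
For $k\in S$ let $r_k=\min_{l\in S\setminus\{k\}}d_{kl}$ and $u_k=\log(|f_k|/r_k)$. These functions are harmonic in $\Omega^*$. By \eqref{apart} and $2e^{-2}<3/8$, the sets $\{u_k\le-2\}$ are pairwise disjoint.

Suppose that $w\in\Omega$ and $-3\le u_k(w)\le-2$, and choose $l$ with $d_{kl}=r_k$. The function $f_k/(f_k-f_l)$ is holomorphic in $\Omega^*$, omits $0$ and $1$, and has modulus at most $1$ at $w$. By Schottky's theorem and \eqref{apart}, $|f_k|/r_k$ is bounded by an absolute constant on the disk of radius $(\rho-|w|)/4$ around $w$. By Cauchy's estimate, $|\nabla u_k(w)|=|f_k'(w)/f_k(w)|$ is at most an absolute constant times $(\rho-|w|)^{-1}$.

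Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,-3]$ and $\chi'=1$ on $[-2,\infty)$. Then $x^+\le\chi(x)\le(x+3)^+$. Let $U=\sum_{k\in S}\chi(u_k)$. At each point, at most one term of $\Delta U=\sum\chi''(u_k)|\nabla u_k|^2$ is nonzero. Therefore
$$\Delta U(w)\le C_0(\rho-|w|)^{-2}\qquad(w\in\Omega),$$
where $C_0$ is absolute. In particular, $C_0$ does not depend on $v$.

The function $\psi(w)=T+\log(\rho^2-|w|^2)$ satisfies $0\le\psi\le2T$ and $\Delta\psi\le-(\rho-|w|)^{-2}$ on $\overline\D$. So $U+C_0\psi$ is superharmonic in $\Omega$, and it is continuous and nonnegative on $\overline\Omega$. We claim that
\begin{equation}\label{minp}
U(w)+C_0\psi(w)\ge\frac{vy}2\big(\omega_w(E)-48h(w)\big)\qquad(w\in\Omega).
\end{equation}
The right-hand side is harmonic and at most $vy/2$. Its upper limit is nonpositive at points of $\partial\Omega\cap\D$, where $48h=1$. The same holds at points of $\partial\Omega$ in $\T\setminus E$, because $E$ is closed. At points of $\partial\Omega\cap E$ we have $|f_k|\ge1$ by \eqref{large}, so $u_k\ge y-\log m\ge y/2$ and $U\ge vy/2$. The minimum principle proves \eqref{minp}.

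We evaluate at $z$. By Lemma \ref{radius} and \eqref{hsmall}, the right-hand side of \eqref{minp} is at least $\frac25pvy$. On the other hand, \eqref{Gsmall}, \eqref{sep} and \eqref{room} give
$$u_k(z)+3\le cy+\log(4m/\sigma)+3\le2cy,$$
so $U(z)\le\frac15pvy$. Hence $\frac15pvy\le2C_0T$, which contradicts the choice of $v$.
\end{proof}

\subsubsection{Conclusion.}
Recall that $N_0=m$ and $T\log T=\lambda^2$. Lemmas \ref{high} and \ref{moderate} give
$$\lambda\le\log(N_0+1)\le C\sqrt T+C\sum_{j<J}\Big(1+\frac T{y_j}\Big)\log T\le C\sqrt T+C(\log T)^2+\frac{C\lambda}A.$$
This is false once $A\ge2C$ and $T$ is large. Hence $|E|<\delta$. \qed

\subsection{Proof of Theorem \ref{stall}.}
Normalize $\|F\|_{L^2}=1$. We use the elementary inequalities
$$[f]_\delta\le\delta^{-1/2}\|f\|_{L^2},\qquad[f+g]_\delta\le[f]_{\delta/2}+[g]_{\delta/2}.$$
By the first, we may assume that $N$ is large in terms of $\delta$. Let $T=\lceil6\log N\rceil$, and take $A,\lambda,m,\rho$ from Theorem \ref{chain} with $\delta/2$ in place of $\delta$. Both $m$ and $4e^{A\lambda}$ are at most $\Lambda(N)^C$. Put $a=\max_{n\le k<n+m}|a_k|$. If $G_{n+m}=0$, then $|R_n|\le ma$ and we are done.

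Otherwise, let $r=1-N^{-2}$ and $b=\max(e^{A\lambda}a,1/N)$. Since $r\rho\le1-N^{-2}/2$ and $\|G_k\|_{L^2}\le1$,
$$|G_k(rz)|/b\le N(1-r^2\rho^2)^{-1/2}\le2N^2\le e^T\qquad(|z|<\rho).$$
Theorem \ref{chain} thus applies to the functions $G_{n+k}(rz)/b$ and $B_{n+k}(rz)$. It gives $[G_n(r\,\cdot)]_{\delta/2}\le4b$. Since $1-r^j\le1/N$ for $j\le N$, Lemma \ref{orth} yields
$$\|G_n-G_n(r\,\cdot)\|_{L^2}\le\frac1N+\Big(\sum_{j>N}|\widehat F(j)|^2\Big)^{1/2}.$$
As $|R_n|=|G_n|$ on $\T$, the two estimates combine to prove the theorem. \qed

\subsection{Proof of Theorem \ref{main}.}
Normalize $\|F\|_{H^s}=1$. Choose an integer $b$ with $b\min(s,1)\ge s+1$, and apply Theorem \ref{stall} with $N^b$ in place of $N$. We obtain, with some $K\le\Lambda(N)^C$,
$$[R_n]_\delta^2\le2K^2\sum_{n\le k\le n+K}|a_k|^2+CN^{-2s-2}.$$
When we sum over $N\le n<2N$, each $k\ge N$ occurs at most $K+1$ times. By Lemma \ref{orth}, $\sum_{k\ge N}|a_k|^2\le N^{-2s}$. This proves the inequality.

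For $i\ge2$ let $X_i=\{n:[R_n]_{1/i}>n^{-s-1/2+1/i}\}$. By the inequality, $X_i$ has at most $N^{1-2/i+o(1)}$ elements in $[N,2N)$, so it has density zero. A diagonal argument gives a set $X$ of density zero that contains all but finitely many elements of each $X_i$. The complement of $X$ has the required property. \qed

\subsection{Proof of Theorem \ref{poly}.}
By Lemma \ref{orth}, $R_n=0$ for $n>N$. The last term in Theorem \ref{stall} vanishes. Squaring and summing gives
$$\sum_{n=0}^N[R_n]_\delta^2\le2K^2(K+1)\sum_k|a_k|^2+\frac{2C^2(N+1)}{N^2}\|F\|_{L^2}^2,$$
and $\sum|a_k|^2\le\|F\|^2_{L^2}$. \qed

\subsection{Proof of Corollary \ref{energy}.}
Normalize $\|F\|_{L^2}=1$ and choose $\delta$ with $\Gamma\delta^{1/4}\le\varepsilon^2/2$. We split $\T$ according to whether $|R_k|\le[R_k]_\delta$. Lemma \ref{orth} and H\"older's inequality give
$$\|R_k\|_{L^2}^2=\langle F,R_k\rangle\le[R_k]_\delta+\delta^{1/4}\|F\|_{L^4}\|R_k\|_{L^2}\le[R_k]_\delta+\varepsilon^2/2.$$
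By Theorem \ref{poly}, some $k\le n$ has $[R_k]_\delta^2\le\Lambda(N)^{C(\delta)}/n$. If $n\ge4\varepsilon^{-4}\Lambda(N)^{C(\delta)}$, it follows that $\|R_n\|_{L^2}\le\|R_k\|_{L^2}\le\varepsilon$. \qed

\subsection{Proof of Corollary \ref{holder}.}
Here $C$ depends only on $s$. The Fej\'er mean $F_k$ of degree $k-1$ satisfies $\|F-F_k\|_{L^\infty}\le Ck^{-s}$. In particular $\|F\|_{H^{s/2}}\le C$, and $\|R_k\|_{L^2}\le Ck^{-s}$ by Lemma \ref{orth}. The same lemma gives
$$\|R_k\|_{L^2}^2=\langle F-F_k,R_k\rangle\le Ck^{-s}\|R_k\|_{L^1}\le Ck^{-s}\big([R_k]_\delta+\sqrt\delta\,k^{-s}\big).$$
Apply Theorem \ref{main} with exponent $s/2$ and $N=\lfloor n/2\rfloor$. It provides $k\in[N,2N)$ with $[R_k]_\delta\le n^{-(s+1)/2+o(1)}=o(n^{-s})$, uniformly in $F$. Since $\|R_n\|_{L^2}\le\|R_k\|_{L^2}$,
$$\limsup_{n\to\infty}\ \sup_F\ n^{2s}\|R_n\|_{L^2}^2\le C\sqrt\delta.$$
Letting $\delta\to0$ finishes the proof. \qed

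\end{document}
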